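\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\RR^N}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\haus}{\mathcal{H}^{N-1}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Linear stability of Wulff shapes]{Linear stability of Wulff shapes in overdetermined elliptic problems, uniformly in the anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

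\begin{abstract}
We prove a sharp quantitative version of the Wulff shape characterization in Serrin's problem for the anisotropic $p$-Laplacian. The distance in measure between a domain and a family of equal Wulff shapes is bounded linearly by the $L^1$ deviation of the Neumann datum from a constant. The estimate holds for every $1<p<\infty$ and every norm, crystalline ones included. Apart from an optimal volume factor, its constant depends only on $p$ and on the dimension. We also obtain a linear estimate in the Hausdorff distance, and we remove the logarithmic loss from a recent estimate of Cianchi, Gon\c calves da Silva, Poggesi and Salani.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to estimate how far a domain is from a Wulff shape when it solves an overdetermined anisotropic problem only approximately. We look for the best rate, and for a constant which is insensitive both to the regularity of the domain and to the ellipticity of the medium, so that crystals are covered too.

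Serrin \cite{Se} and Weinberger \cite{We} showed that balls are the only smooth bounded domains whose torsion function has constant normal derivative. For the Finsler Laplacian, balls are replaced by Wulff shapes \cite{CS,WX}. Bianchini and Ciraolo \cite[Theorem 1.1]{BC} extended this characterization to the anisotropic $p$-Laplacian for all $p>1$, assuming that the domain and the norm are of class $C^{2,\alpha}$ and that the norm is uniformly convex. Rough domains are considered in \cite{GL,FZ1,FZ2}. The examples in \cite{Zh} show that some care is needed in formulating the boundary condition on such domains.

The stability question has mostly been studied for the Laplacian. After the logarithmic estimate of \cite{ABR}, a H\"older estimate allowing several balls was found in \cite{BNST}. Under a priori geometric assumptions, Feldman \cite{Fe} bounded the asymmetry linearly by an $L^2$ deficit. Estimates in stronger distances are given in \cite{MP,GO}. A H\"older estimate for the Finsler Laplacian is proved in \cite{SZ}, and the Euclidean $p$-Laplacian is treated in \cite{ZZ} under convexity and regularity assumptions.

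The closest result to ours is due to Cianchi, Gon\c calves da Silva, Poggesi and Salani \cite{CGPS}. For the anisotropic $p$-Laplacian they obtain the rate $t\log(e+1/t)$ in terms of an $L^2$ deficit, and they ask whether this rate is sharp. Their constant depends on the ellipticity and the $C^{2,\alpha}$ norm of the anisotropy, and on the diameter and the $C^{2,\alpha}$ regularity of the domain. For the related Alexandrov theorem, see \cite{GP} for sharp anisotropic estimates without bubbling, and \cite{DMMN,Sa} for qualitative results under degenerating ellipticity.

Let us fix the setting. Throughout, $N\ge2$, $1<p<\infty$ and $q=p/(p-1)$. A \emph{gauge} is a convex, positively $1$-homogeneous function $H:\rn\to[0,\infty)$ which vanishes only at the origin. We fix $\Theta\ge1$ such that
\begin{equation}\label{rev}
H(-\xi)\le\Theta H(\xi),\qquad \xi\in\rn .
\end{equation}
For a norm one takes $\Theta=1$. Neither smoothness nor strict convexity is assumed. The dual gauge and the Wulff shapes are
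\[
H_0(x)=\sup_{\xi\ne0}\frac{x\cdot\xi}{H(\xi)},\qquad B_s(y)=\{x: H_0(y-x)<s\},
\]
and we write $B_s=B_s(0)$, $\omega=|B_1|$.

Set $V=H^p/p$. The \emph{torsion function} of a bounded open set $\Om\neq\emptyset$ is the unique minimizer $u$ of $\int_\Om (V(Du)-Nu)$ in $W^{1,p}_0(\Om)$, extended by zero. When $H$ is differentiable it solves
\begin{equation}\label{pb}
\Delta_p^Hu:=\diver\big(\nabla V(Du)\big)=-N\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om .
\end{equation}
The torsion function of $B_1(y)$ is the positive part of
\[
U_y(x)=\frac{1-H_0^q(y-x)}{q},
\]
and $H(DU_y)=1$ on $\pa B_1(y)$. After multiplying $u$ by a constant and dilating $\Om$, the overdetermined problem of \cite{BC} becomes \eqref{pb} together with $H(Du)=1$ on $\pa\Om$.

We call $\Om$ \emph{admissible} if it is bounded and open and $u$ tends to zero at every boundary point. Lipschitz sets are admissible, and so are all bounded open sets when $p>N$. Our deficit is
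\begin{equation}\label{def-delta}
\delta(\Om)=\liminf_{\tau\to0^+}\frac1\tau\int_{\{0<u<\tau\}}|H^p(Du)-1|\,H(Du)\,dx .
\end{equation}
In the settings of \cite{BC,CGPS} one has $u\in C^1(\overline\Om)$ and $Du\neq0$ on $\pa\Om$. The coarea formula then gives
\[
\delta(\Om)=\int_{\pa\Om}|H^p(Du)-1|\,H(\nu)\,d\haus ,
\]
where $\nu$ is the inner unit normal. Our main result is the following.

\begin{theorem}\label{thm-L1}
There is $C=C(N,p,\Theta)$ with the following property. For every gauge satisfying \eqref{rev} and every admissible set $\Om$ there are $m\ge0$ and $y_1,\dots,y_m\in\rn$ such that
\begin{equation}\label{main}
\Big\|\chi_\Om-\sum_{i=1}^m\chi_{B_1(y_i)}\Big\|_{L^1(\rn)}\le C\Big(1+\frac{|\Om|}{\omega}\Big)\,\delta(\Om).
\end{equation}
If $\delta(\Om)=0$, then $\Om$ is a disjoint union of finitely many Wulff shapes of radius $1$.
\end{theorem}

In particular, a single constant $C(N,p)$ serves for all norms. The last sentence contains \cite[Theorem 1.1]{BC}. The Wulff shapes in \eqref{main} are not claimed to be disjoint, but the left-hand side controls their overlaps, as well as $\big||\Om|-m\omega\big|$. The linear rate and the linear dependence on the volume are both optimal (Appendix \ref{app-sharp}).

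A uniform bound on the Neumann datum gives inclusions.

\begin{theorem}\label{thm-haus}
For every $M>0$ there are $\delta_0,C>0$, depending only on $N,p,\Theta,M$, with the following property. Let $\Om$ be admissible, with $|\Om|\le M\omega$. Assume that $0<\delta\le\delta_0$ and that, for some $\tau>0$,
\begin{equation}\label{unif}
|H^p(Du)-1|\le\delta\quad\text{a.e. in }\{0<u<\tau\}.
\end{equation}
Then there are $m\ge1$ and $y_1,\dots,y_m$ such that $\big||\Om|/\omega-m\big|\le C\delta$ and
\[
\bigcup_iB_{1-C\delta}(y_i)\subset\Om\subset\bigcup_iB_{1+C\delta^{1/N}}(y_i).
\]
If $m=1$, which is the case whenever $M<2$, then
\[
B_{1-C\delta}(y_1)\subset\Om\subset B_{1+C\delta}(y_1).
\]
\end{theorem}

The rate for $m=1$ is optimal. We do not claim that the exponent $1/N$ is optimal for $m\ge2$. As a further consequence we answer the question in \cite[Remarks 1.2(iv)]{CGPS}. The next statement is their Theorem 1.1, in our sign convention, without the logarithm.

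\begin{cor}\label{cor-L2}
Let $H\in C^{2,\alpha}(\rn\setminus\{0\})$ be a gauge such that $\nabla^2H^2$ is positive definite. Let $\Om$ be a bounded connected open set of class $C^{2,\alpha}$, and let $R^{q-1}$ lie between the minimum and the maximum of $H(Du)$ on $\pa\Om$. Then, for some $y\in\rn$,
\[
\|H_0(y-x)-R\|_{L^2(\pa\Om)}+\|x-y+R\nabla H(\nu)\|_{L^2(\pa\Om)}\le C\|H(Du)-R^{q-1}\|_{L^2(\pa\Om)} .
\]
Here $C$ depends on $N$, $p$, the ellipticity constants of $H^2$, $\|H\|_{C^{2,\alpha}(\mathbb S^{N-1})}$, the diameter of $\Om$ and the $C^{2,\alpha}$ regularity of $\pa\Om$.
\end{cor}

All these results come from an estimate in terms of Weinberger's function
\begin{equation}\label{defP}
P=H^p(Du)+qu-1,
\end{equation}
which needs no assumption on the boundary or on the volume.

\begin{theorem}\label{thm-P}
There is $C=C(N,p,\Theta)$ such that, for every gauge satisfying \eqref{rev} and every bounded open set $\Om$, one can find $m\ge0$ and $y_1,\dots,y_m$ with
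\[
\Big\|\chi_\Om-\sum_{i=1}^m\chi_{B_1(y_i)}\Big\|_{L^1(\rn)}+\Big\|u-\sum_{i=1}^m(U_{y_i})_+\Big\|_{L^1(\rn)}\le C\int_\Om|P|\,dx .
\]
\end{theorem}

The proofs use compactness, so the constants are not explicit.

\subsection{Framework of the proofs}
The estimates in \cite{CGPS} use the fact that $\tr(E^2)$ controls $|E|^2$, where $E$ is the traceless part of the differential of $\nabla V(Du)$. This control degenerates with the ellipticity. For a crystalline norm there is also no linearized equation to work with. We proceed as follows.

\begin{itemize}
\item[\emph{Step 1}.] We bound $\int_\Om|P|$ by $\delta(\Om)$. The positive part is estimated by means of the differential identity of \cite{CS,BC}, and the mean value by a localized Poho\v zaev identity.
\item[\emph{Step 2}.] We prove a linear estimate near one Wulff shape. Suppose that $u$ is at distance $\la$ from the closest $U_y$, and that $\int|P|$ is much smaller than $\la$. A monotonicity formula, in the spirit of Weiss \cite{Wei}, shows that very small level sets still have asymmetry $O(\la)$. Here we use the quantitative Wulff inequality of Figalli, Maggi and Pratelli \cite{FMP}, whose constant is dimensional. A level set of radius $s$ is therefore within $O(s\la)$ of a Wulff shape. Integrating along rays, we find a better center $y$, which is a contradiction.
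\item[\emph{Step 3}.] We count the Wulff shapes through the distribution function of $u$, and we show that little of $\Om$ lies outside them.
\end{itemize}

Steps 1 and 2 also need a gradient bound independent of the ellipticity. We obtain it by doubling the variables, as in \cite{IL,AX}, with a localization which involves only the values of the solution.

\subsection*{Organization of the paper}
Section \ref{sec-misc} collects notation and basic facts, and Section \ref{sec-prel} contains estimates valid for all gauges. Steps 1 and 2 are carried out in Sections \ref{sec-step1} and \ref{sec-step2}. The proofs are completed in Section \ref{sec-step3}. The gradient bound is proved in Appendix \ref{app-grad}, and optimality is discussed in Appendix \ref{app-sharp}.

\section{Miscellanea}\label{sec-misc}

\subsection{Notation}
Euclidean balls are denoted by $\bb_\varrho(x)$. We set
\[
r(x)=H_0(-x),\qquad U=U_0,\qquad t_s=\frac{1-s^q}{q},
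\]
so that $B_s=\{r<s\}=\{U>t_s\}$. Almost everywhere, $H(DU)=r^{q-1}$ and $x\cdot DU=-r^q$. In the polar coordinates $x=y+\varrho\vartheta$, $\vartheta\in\pa B_1$, we have $dx=\varrho^{N-1}d\varrho\,d\vartheta$, where $d\vartheta$ has total mass $N\omega$.

\subsection{Gauges}
Theorems \ref{thm-L1}, \ref{thm-haus} and \ref{thm-P} are invariant under linear changes of variables. By John's theorem, applied to $\max\{H(\xi),H(-\xi)\}$, we may assume that $|\xi|/\Theta\le H(\xi)\le\sqrt N|\xi|$. We put $\Lambda=2\sqrt N\Theta$ and work from now on with gauges satisfying
\begin{equation}\label{normal}
\Lambda^{-1}|\xi|\le H(\xi)\le\Lambda|\xi| .
\end{equation}
This class is compact for locally uniform convergence, and $H_0$ obeys the same bounds. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $N,p,\Lambda$.

We call $H$ \emph{smooth} if it is $C^\infty$ away from the origin and $\nabla^2H^2$ is positive definite. The given gauge is a limit of smooth gauges satisfying \eqref{normal}; see \cite[Section 3.4]{Sc}. We will use the refined Young inequality
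\begin{equation}\label{young}
\frac Xp+\frac Yq-X^{1/p}Y^{1/q}\ge\frac{(\sqrt X-\sqrt Y)^2}{\max\{p,q\}},\qquad X,Y\ge0 .
\end{equation}

\subsection{The torsion function}
A \emph{solution} in an open set $G$ is a function $v\in W^{1,p}(G)$ for which there is a \emph{stress field} $a\in L^q(G;\rn)$ with $a\in\pa V(Dv)$ a.e. and $\diver a=-N$. Then
\[
a\cdot Dv=H^p(Dv)=H_0^q(a).
\]
By convex duality \cite{ET}, the minimizers of $J(u)=\int(V(Du)-Nu)$ in $W_0^{1,p}(\Om)$ are exactly the solutions in this space. They satisfy
\begin{equation}\label{energy}
\int_\Om H^p(Du)=N\int_\Om u,\qquad J(u)=-\frac Nq\int_\Om u .
\end{equation}

Let $u,u'$ be minimizers for $\Om\subset\Om'$. Since $J(u\wedge u')+J(u\vee u')=J(u)+J(u')$, the function $u\wedge u'$ is a minimizer for $\Om$. By \eqref{energy} it has the same integral as $u$, so $u\le u'$. Thus the torsion function is unique, increases with the domain, and is positive in $\Om$. Also, for $t>0$, $u-t$ is the torsion function of any union of components of $\{u>t\}$.

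We set $a=0$ outside $\Om$. Testing with $\min\{\phi,u/\tau\}$ and letting $\tau\to0$ gives
\begin{equation}\label{subsol}
\int_\Om a\cdot D\phi\le N\int_\Om\phi\qquad\text{for }0\le\phi\in W^{1,p}(\rn).
\end{equation}
De Giorgi's theory, which depends only on growth conditions \cite[Chapter 7]{Gi}, yields interior H\"older estimates. It also gives, for $x\in\rn$ and $h\ge0$,
\begin{equation}\label{locsup}
\sup_{\bb_\varrho(x)}(u-h)_+\le C\Big(\fint_{\bb_{2\varrho}(x)}(u-h)_+^p\Big)^{1/p}+C\varrho^q .
\end{equation}

If $H$ is smooth, solutions are $C^1$ \cite{To}, they are smooth where $Dv\ne0$, and $a\in W^{1,2}_{\rm loc}$ \cite{GM} (see also \cite{ACF}). Inner variations give, for Lipschitz fields $X$ and in the sense of distributions,
\begin{equation}\label{inner}
\diver\Big[\big(V(Dv)-Nv+\tfrac1q\big)X-(X\cdot Dv)\,a\Big]=\big(V(Dv)-Nv+\tfrac1q\big)\diver X-a_i\,\pa_jv\,\pa_iX_j .
\end{equation}
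Repeated indices are summed.

\begin{lemma}\label{lem-approx}
Let $H_k\to H$, and let $u_k,u$ be the corresponding torsion functions of $\Om$. Then $u_k\to u$ and $H_k(Du_k)\to H(Du)$ in $L^p(\Om)$. If $\Om$ is admissible for $H$, then $u_k\to u$ uniformly.
\end{lemma}

\begin{proof}
Any weak limit of $u_k$ is a minimizer for $H$, and hence equals $u$. By \eqref{energy}, $\|H_k(Du_k)\|_p\to\|H(Du)\|_p$. By convexity, any weak limit of $H_k(Du_k)$ is at least $H(Du)$. It therefore equals $H(Du)$, and the convergence is strong. The last assertion follows from the interior H\"older estimates and, near $\pa\Om$, from \eqref{locsup} with $h=0$.
\end{proof}

Let $\mathcal A(E)=\min\{|E\triangle B_s(y)|/|E|: y\in\rn,\ \omega s^N=|E|\}$. By \cite[Theorem 1.1]{FMP}, every set of finite perimeter and finite positive measure satisfies
\[
\int_{\pa^*E}H(\nu)\ge N\omega^{1/N}|E|^{1-1/N}\big(1+c(N)\mathcal A(E)^2\big).
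\]
We insert this in Talenti's argument \cite{Ta}. The idea of doing so goes back to \cite{HN}.

\begin{lemma}\label{lem-talenti}
The torsion function satisfies $\sup u\le C|\Om|^{q/N}$ and
\[
\int_\Om u+c\int_0^{\sup u}|\{u>t\}|\,\mathcal A(\{u>t\})^2\,dt\le\frac{\omega}{N+q}\Big(\frac{|\Om|}\omega\Big)^{1+q/N}.
\]
\end{lemma}

\begin{proof}
Let $\mu(t)=|\{u>t\}|$. By \eqref{energy}, applied to the level sets, $-\frac d{dt}\int_{\{u>t\}}H^p(Du)=N\mu$. By the coarea formula and H\"older's inequality, the anisotropic perimeter of $\{u>t\}$ is at most $(N\mu)^{1/p}(-\mu')^{1/q}$ for a.e. $t$. Hence
\[
-\mu'\ge N\omega^{q/N}\mu^{1-q/N}\big(1+c\mathcal A(\{u>t\})^2\big).
\]
The two assertions follow on multiplying by $\mu^{q/N-1}$ and by $\mu^{q/N}$, respectively, and integrating.
\end{proof}

\subsection{The $P$-function}
For a solution $v$ we write $P[v]=H^p(Dv)+qv-1$, or just $P$. For a torsion function we set $P=0$ outside $\Om$, so that
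\begin{equation}\label{HJ}
H^p(Du)+qu\le1+|P|\quad\text{a.e. in }\rn .
\end{equation}

Suppose that, for $s$ in some interval, $v-t_s$ is the torsion function of $E_s=\{v>t_s\}$. Put
\[
T(s)=\int_{E_s}(v-t_s),\qquad I(s)=\int_{E_s}P .
\]
Then $T'=s^{q-1}|E_s|$, and \eqref{energy} gives
\begin{equation}\label{distr}
I(s)=(N+q)T(s)-s^q|E_s|,\qquad \Big(\frac{T(s)}{s^{N+q}}\Big)'=-\frac{I(s)}{s^{N+q+1}} .
\end{equation}
For $v=U$ one has $T(s)=\omega s^{N+q}/(N+q)$.

To compare a solution $v$ with $U$ we use $w=v-U$ and the quantities
\[
\GG_1=\frac{H^p(Dv)}p+\frac{r^q}q+x\cdot Dv,\qquad \GG_2=\frac{H^p(Dv)}q+\frac{r^q}p-a\cdot DU,
\]
whose sum is
\[
\GG=\GG_1+\GG_2=(a+x)\cdot Dw .
\]
By \eqref{young}, both $\GG_1$ and $\GG_2$ are at least $c\,(H^{p/2}(Dv)-r^{q/2})^2$. Consequently
\begin{equation}\label{radial}
|H^p(Dv)-r^q|\le C(\sqrt\GG+\GG)\ \text{ in }B_1,\qquad\text{and}\qquad P=H^p(Dv)-r^q+qw .
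\end{equation}

\section{Preliminary results}\label{sec-prel}

In this section the gauge need not be smooth.

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem-ray}
Let $R\le1$, and let $z\in W^{1,p}(B_R(y))$ satisfy $H^p(Dz)+qz\le1+\pi$, where $0\le\pi\in L^1$. For a.e. $\vartheta\in\pa B_1$,
\[
\frac d{d\varrho}\Big[\varrho^{1-q}(U_y-z)(y+\varrho\vartheta)\Big]\le\frac{\pi(y+\varrho\vartheta)}{p\,\varrho^q}.
\]
In particular, for $0<R'<R$,
\[
\int_{B_R(y)}(U_y-z)_+\le C(R')\Big(\int_{B_{R'}(y)}(U_y-z)_++\int_{B_R(y)}\pi\Big).
\]
\end{lemma}

\begin{proof}
We have $-\varrho\,\pa_\varrho z\le\varrho H(Dz)\le\frac1p(1-qz+\pi)+\frac1q\varrho^q$, and $\varrho\,\pa_\varrho U_y=-\varrho^q=qU_y-1$. Hence $\varrho\,\pa_\varrho(U_y-z)\le(q-1)(U_y-z)+\pi/p$.
\end{proof}

\begin{lemma}\label{lem-nomax}
In a neighborhood of $\bar x$, let $a$ be bounded with $\diver a=-N$, and let $f$ be Lipschitz with $a\cdot Df\ge\kappa>0$ a.e. Then $\bar x$ is not a local maximum point of $f$.
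\end{lemma}

\begin{proof}
Suppose that it is. Fix $\eta>0$ with $\eta\|a\|_\infty\le\kappa/2$. For small $\tau>0$ the function $\phi=(f-f(\bar x)-\eta|x-\bar x|+\tau)_+$ is a test function near $\bar x$, and $\phi\le\tau$. Then
\[
N\tau|\{\phi>0\}|\ge N\int\phi=\int a\cdot D\phi\ge\frac\kappa2|\{\phi>0\}|,
\]
which is false for small $\tau$.
\end{proof}

\subsection{A local bound without ellipticity}

\begin{lemma}\label{lem-sup}
Let $\frac14\le R'<R\le1$, and let $v$ be a solution in $B_R$ with $|w|\le2$. Then
\[
\sup_{B_{R'}}|w|+\Big(\int_{B_{R'}}\GG\Big)^{1/2}\le C(R-R')\,\|w\|_{L^1(B_R)},
\]
where the constant depends only on $N,p,\Lambda$ and $R-R'$.
\end{lemma}

\begin{proof}
Let $\gamma=\max\{p,2\}$, $h\ge0$ and $g=(\pm w-h)_+$. We have
\[
(a+x)\cdot DU=\frac{H^p(Dv)-r^q}q-\GG_2 ,
\]
and also $|(a+x)\cdot DU|\le C(1+H^{p-1}(Dv))$. We use the first relation where $\GG\le1$ and the second one elsewhere. By \eqref{radial},
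\[
|(a+x)\cdot DU|\le C(\GG^{1/2}+\GG^{1-1/\gamma}).
\]
Test $\diver(a+x)=0$ with $\zeta^\gamma g$, where $\zeta$ is a cut-off function depending only on $r$, so that $D\zeta$ is parallel to $DU$. Young's inequality and $g\le2$ give, for $\frac14\le R_1<R_2\le R$,
\begin{equation}\label{cacc}
\int_{B_{R_1}\cap\{g>0\}}\GG\le C(R_2-R_1)^{-\gamma}\int_{B_{R_2}}g^2 .
\end{equation}

Next we prove a Sobolev inequality for $\GG$. The function $\Phi=r^q/q$ is convex, $D\Phi=-DU$, and $V(Dv)+\Phi(x+b)+(x+b)\cdot Dv\ge0$ for every $b\in\rn$. This reads
\[
-b\cdot Dw\le\GG_1+\big[\Phi(x+b)-\Phi(x)-b\cdot D\Phi(x)\big],
\]
and the bracket is nonnegative. Choosing $b=\pm\tau e_i$ with $0<\tau\le1$, we get
\[
\tau|\pa_iw|\le\GG+\Phi(x+\tau e_i)-2\Phi(x)+\Phi(x-\tau e_i).
\]
The second difference is nonnegative. Since $\Phi$ is locally Lipschitz, its integral along any chord of $B_1$ parallel to $e_i$ is at most $C\tau^2$.

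Let $\zeta$ be a cut-off function for $B_{R_1}$ in $B_{R_2}$. For a line $\ell$ parallel to $e_i$, let $K_\ell$ be the integral of $\GG$ over $\ell\cap B_{R_2}\cap\{g>0\}$. For a.e. such line,
\[
\max_\ell(\zeta g)\le\frac{K_\ell}\tau+C\tau+\int_\ell g|D\zeta| .
\]
We optimize in $\tau$ if $K_\ell\le1$, and use $g\le2$ otherwise. In both cases
\[
\max_\ell(\zeta g)^2\le CK_\ell+C\int_\ell g^2|D\zeta|^2 .
\]
Gagliardo's product inequality then yields
\[
\|(\zeta g)^2\|_{L^{N/(N-1)}}\le C\int_{B_{R_2}\cap\{g>0\}}\GG+C\int g^2|D\zeta|^2 .
\]
Combining this with \eqref{cacc}, through an intermediate radius, we obtain for every $h\ge0$
\[
\|(\pm w-h)_+\|^2_{L^{2N/(N-1)}(B_{R_1})}\le C(R_2-R_1)^{-\gamma}\|(\pm w-h)_+\|^2_{L^2(B_{R_2})}.
\]
De Giorgi's iteration gives $\sup_{B_{R_1}}|w|\le C(R_2-R_1)^{-N\gamma/2}\|w\|_{L^2(B_{R_2})}$. The usual interpolation and absorption argument \cite[Section 7.2]{Gi} replaces $L^2$ by $L^1$. The bound for $\GG$ then follows from \eqref{cacc} with $h=0$.
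\end{proof}

\subsection{Compactness}
We fix
\[
s_0=\frac1{10\Lambda^2},\qquad L=6\Lambda .
\]

\begin{lemma}\label{lem-comp}
Let $u_k$ be the torsion functions of bounded open sets $\Om_k$ for the gauges $H_k$. Assume that $u_k(0)\ge t_{s_0}$ and $\int_{\bb_L(0)}|P[u_k]|\to0$. Then, along a subsequence, $H_k\to H$ and $u_k\to u$ in $L^p(\bb_L(0))$, where $u$ is Lipschitz, and
\begin{equation}\label{usc}
\limsup_k\,\sup_K\,(u_k-u)\le0\quad\text{for every compact }K\subset\bb_L(0).
\end{equation}
Moreover, there is $y$ with $H_0(y)\le s_0$ such that $u=U_y$ in $B_1(y)$.
\end{lemma}

\begin{proof}
By \eqref{HJ} we may assume that $u_k\to u$ in $L^p$, a.e. and weakly in $W^{1,p}$, and that the stress fields $a_k$ converge weakly in $L^q$ to some $a$. By lower semicontinuity, $H^p(Du)\le1-qu$ and $H_0^q(a)\le1-qu$. Thus $u$ is Lipschitz, and $\rho=(1-qu)^{1/q}$ satisfies
\[
H(-D\rho)\le1,\qquad H_0(a)\le\rho .
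\]
Applying \eqref{locsup} to $u_k$, with $h=u(x)$ and small $\varrho$, we get \eqref{usc}. In particular $\rho(0)\le s_0$.

Let $\phi\in C^\infty_c(\bb_L(0))$. Let $g\in C^1$ have $g,g'$ bounded and $g(0)=g'(0)=0$. We test the equation for $u_k$ with $\phi g(u_k)$ and use $H_k^p(Du_k)=1-qu_k+P[u_k]$ in $\Om_k$. In the limit,
\[
\int g(u)\,a\cdot D\phi+\int\phi\, g'(u)\rho^q=N\int\phi\, g(u).
\]
Now let $\phi$ be supported in $\{u>0\}$. On the range of $u$ over this support we may take $g=1$ or $g(t)=t$. It follows that $\diver a=-N$ and $a\cdot Du=\rho^q$ in $\{u>0\}$. Thus $-a\cdot D\rho=\rho$ where $0<\rho<1$.

Let $y$ minimize $\rho+\frac34H_0$ on $\{H_0\le1\}$. Then $H_0(y)\le\frac43s_0<1$ and $\rho(y)\le s_0$. If $\rho(y)>0$, the function $f=-\rho-\frac34H_0$ satisfies $a\cdot Df\ge\rho/4$ near $y$, against Lemma \ref{lem-nomax}. Hence $\rho(y)=0$. It follows that $\rho(x)\le H_0(y-x)$ and that $u>0$ in $B_1(y)$. Testing with $(U_y)_+$, we find
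\[
\int_{B_1(y)}H_0^q(y-x)=N\int_{B_1(y)}U_y=\int_{B_1(y)}a\cdot DU_y\le\int_{B_1(y)}\rho\,H_0^{q-1}(y-x).
\]
Therefore $\rho(x)=H_0(y-x)$ in $B_1(y)$. In particular $H_0(y)=\rho(0)\le s_0$.
\end{proof}

\section{Step 1 - From the boundary deficit to the $P$-function}\label{sec-step1}

We first work on level sets for smooth gauges. We say that $\Om$ is \emph{tame} if the following conditions hold:
\begin{itemize}
\item $H$ is smooth;
\item the torsion function extends to a solution in a neighborhood of $\overline\Om$, which vanishes on $\pa\Om$;
\item $\Om$ has finite perimeter, and its inner normal is $\nu=Du/|Du|$ a.e. on $\pa^*\Om$.
\end{itemize}
By the coarea formula, almost every compactly contained superlevel set of a solution for a smooth gauge is tame. On a tame set $a\cdot\nu=H^{p-1}(Du)H(\nu)$ on $\pa^*\Om$. By mollification, the divergence theorem holds for fields which are continuous near $\overline\Om$ and have integrable divergence.

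\begin{lemma}\label{lem-sub}
Let $\Om$ be tame, $\kappa>0$ and $\Psi_\kappa=\big((1+P)_+^{1/p}-\kappa\big)_+$. Then
\[
\int_\Om\Psi_\kappa\big(N+e^{-u}H^p(Du)\big)\le2\int_{\pa^*\Om}\big(H^p(Du)-\kappa^p\big)_+H(\nu).
\]
\end{lemma}

\begin{proof}
Let $E=Da+\mathrm{Id}$, where $(Da)_{ij}=\pa_ja_i$. Then $\tr E=0$. Since $1+P=H_0^q(a)+qu$, we have $P\in W^{1,2}_{\rm loc}$ and $DP=qE^TDu$. Mollifying $a$ and using $\diver a=-N$, we obtain
\begin{equation}\label{S2}
\diver(Ea)=\tr(E^2)
\end{equation}
in the sense of distributions. This is a form of the identity used in \cite{CS,BC}.

The critical set of $u$ is null, because $Da=0$ a.e. on $\{a=0\}$. Elsewhere let $A=\nabla^2V(Du)$. Then $Da=AD^2u$, the matrix $S=A^{-1/2}EA^{1/2}$ is symmetric, and $ADu=(p-1)a$. Therefore, in $\Om$,
\[
0\le Ea\cdot DP=\frac q{p-1}|SA^{1/2}Du|^2\le qH^p(Du)\tr(E^2)\le q(1+P)\tr(E^2).
\]

Let $h(\sigma)=\frac1p(1+\sigma)^{-1/q}\chi(\sigma)$, where $\chi$ is smooth, nondecreasing, and zero for $\sigma\le\kappa^p-1$. Since $h'\ge-h/(q(1+\sigma))$, we have
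\[
h(P)\tr(E^2)+h'(P)\,Ea\cdot DP\ge0 .
\]
Put $\psi(t)=1+e^{-t}$ and test \eqref{S2} with $h(P)\int_0^u\psi$, extended by zero outside $\Om$. As $Ea\cdot Du=a\cdot DP/q$, we get $\int_\Om\psi(u)h(P)\,a\cdot DP\le0$. Letting $\chi$ increase to the indicator function of $(\kappa^p-1,\infty)$ gives
\[
\int_\Om\psi(u)\,a\cdot D\Psi_\kappa\le0 .
\]
The divergence theorem for $\psi(u)\Psi_\kappa a$ now yields
\[
\int_\Om\Psi_\kappa\big(N\psi(u)-\psi'(u)H^p(Du)\big)\le2\int_{\pa^*\Om}\big(H(Du)-\kappa\big)_+H^{p-1}(Du)H(\nu).
\]
The conclusion follows from $(X-\kappa)_+X^{p-1}\le(X^p-\kappa^p)_+$.
\end{proof}

\begin{lemma}\label{lem-tame}
Let $\Om$ be tame and $d:=\int_{\pa^*\Om}|H^p(Du)-1|H(\nu)\le1$. Then $\int_\Om|P|\le C(1+|\Om|)\,d$.
\end{lemma}

\begin{proof}
\emph{The positive part.} By Lemma \ref{lem-sub} with $\kappa=1$, $|\{u>2/q\}|\le C$. Lemma \ref{lem-talenti}, applied to this level set, gives $u\le C$. Since $P_+\le p\Psi_1(H^p(Du)+qu)$, Lemma \ref{lem-sub} now implies
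\begin{equation}\label{Pplus}
\int_\Om P_+\le Cd .
\end{equation}

\emph{The thin part of $\Om$.} For $z\in N^{-1}\mathbb Z^N$ let $\mu(\varrho)=|\Om\cap\bb_\varrho(z)|$. We call $z$ \emph{thin} if $\mu(2)\le c_*$, where $c_*$ is a small constant to be chosen, and \emph{thick} otherwise.

We have $|a|\le C(1+P_+)$ in $\Om$, and $1\le H^{p-1}(Du)+|P|$ on $\pa^*\Om$. The divergence theorem for $a$ shows that, for a.e. $\varrho\in(1,2)$, the perimeter of $\Om\cap\bb_\varrho(z)$ is at most $C(\mu+\mu'+g)$, where
\[
g(\varrho)=\int_{\pa^*\Om\cap\bb_2(z)}|P|H(\nu)+\int_{\Om\cap\pa\bb_\varrho(z)}P_+ .
\]
If $z$ is thin and $c_*$ is small, the isoperimetric inequality gives $c\mu^{1-1/N}\le\mu'+g$. Hence $Y(\varrho)=\mu(\varrho)-\int_\varrho^2g$ satisfies $Y'\ge cY_+^{1-1/N}$. If $Y(1)>0$, then $\mu(2)=Y(2)\ge(c/N)^N$, which is excluded by taking $c_*$ smaller. So $\mu(1)\le\int_1^2g$.

Let $K$ be the union of the closed unit balls with thick centers. Summing over the thin centers and using \eqref{Pplus}, we obtain
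\begin{equation}\label{thin}
\int_{\Om\setminus K}\big(1+H^p(Du)\big)\le Cd .
\end{equation}

\emph{The mean value.} There are at most $C|\Om|$ thick centers. Thus the components $K_j$ of $\{\dist(\cdot,K)<1\}$ have diameter at most $C|\Om|$. Choose $z_j\in K_j$, and set $X=(1-\dist(x,K))(x-z_j)$ in $K_j$ and $X=0$ elsewhere. Then $|X|+|DX|\le C(1+|\Om|)$, and $DX=\mathrm{Id}$ a.e. in $K$.

On $\pa^*\Om$ the normal component of the field in \eqref{inner} is $-PX\cdot\nu/q$. Integrating \eqref{inner} and using \eqref{thin}, we find
\[
\Big|\int_\Om\Big[N\big(V(Du)-Nu+\tfrac1q\big)-H^p(Du)\Big]\Big|\le C(1+|\Om|)\,d .
\]
By \eqref{energy} the left-hand side equals $\frac Nq|\int_\Om P|$. Together with \eqref{Pplus}, this proves the lemma.
\end{proof}

\begin{prop}\label{prop-step1}
Let $H$ be any gauge and let $\Om$ be admissible.
\begin{itemize}
\item[(i)] If $\delta(\Om)\le1/10$, then $\int_\Om|P|\le C(1+|\Om|)\,\delta(\Om)$.
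\item[(ii)] If $H(Du)\le\kappa$ a.e. in $\{0<u<\tau_0\}$ for some $\tau_0>0$, then $P\le\kappa^p-1$ a.e. in $\Om$.
\end{itemize}
\end{prop}

\begin{proof}
Take smooth gauges $H_k\to H$, with torsion functions $u_k$, and fix $\tau>0$. By Lemma \ref{lem-approx}, $u_k\to u$ uniformly.

We claim that, for large $k$, $H_k(Du_k)$ is bounded on $\{u>\tau/2\}$ independently of $k$. Apply Lemma \ref{lem-grad} to $f=u_k/A$, with $\eta=1/5$, $\ell=\tau/(6A)$ and $A$ large. The compactness hypothesis holds because $\{u_k\ge\tau/6\}$ is compactly contained in $\Om$ for large $k$. Hypothesis (a) reads $NA^{1-p}\le cA/\tau$. Hypothesis (b) follows from the uniform continuity of $u$ and the uniform convergence of $u_k$. This proves the claim.

(i) Let $\delta(\Om)<\delta'<1/7$. Choose $\tau$, as small as we like, such that the quotient in \eqref{def-delta} is less than $\delta'$. For large $k$ we have $\{\frac23\tau<u_k<\frac56\tau\}\subset\{\frac\tau2<u<\tau\}$. By the claim and Lemma \ref{lem-approx},
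\[
\limsup_k\frac6\tau\int_{\{\frac23\tau<u_k<\frac56\tau\}}|H_k^p(Du_k)-1|\,H_k(Du_k)\le6\delta' .
\]
By the coarea formula there are $\tau_k\in(\frac23\tau,\frac56\tau)$ such that $\{u_k>\tau_k\}$ is tame and has $d\le7\delta'$. Apply Lemma \ref{lem-tame} to $u_k-\tau_k$ and let $k\to\infty$. We get
\[
\int_{\{u>\tau\}}|P|\le C(1+|\Om|)\delta'+q\tau|\Om| .
\]
Now let $\tau\to0$ and $\delta'\to\delta(\Om)$.

(ii) For $\tau<\tau_0$, the same argument gives tame level sets on which the right-hand side in Lemma \ref{lem-sub} tends to zero. Hence $H^p(Du)+q(u-\tau)\le\kappa^p$ a.e. in $\{u>\tau\}$. Let $\tau\to0$.
\end{proof}

\section{Step 2 - The linear estimate near one Wulff shape}\label{sec-step2}

In this section the gauges are smooth. We argue on sequences and omit the index $k$, also from $H$, $U$ and the Wulff shapes. The symbol $o(\cdot)$ refers to $k\to\infty$.

\subsection{Improving the center}

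\begin{prop}\label{prop-core}
Let $v=v_k$ be solutions in $B_{0.4}$ for smooth gauges $H_k$, and let $0<\la=\la_k\to0$. Assume that
\[
\sup_{B_{0.4}}|w|\le\la,\qquad\int_{B_{0.4}}\GG\le\la^2,\qquad\int_{B_{0.4}}|P|=o(\la).
\]
Then there are points $y=y_k\to0$ such that $\int_{B_{0.2}(y)}(U_y-v)_+=o(\la)$.
\end{prop}

\begin{proof}
Let $R=0.3$ and fix $0<s<0.1$. The constants below are independent of $s$. The terms $o(\cdot)$, and the meaning of ``large $k$'', may depend on $s$.

For $\sigma\le R$ and large $k$, the set $E_\sigma=\{v>t_\sigma\}$ is compactly contained in $B_{0.4}$. So $v-t_\sigma$ is its torsion function. By \eqref{distr} and $I=o(\la)$,
\begin{equation}\label{theta}
\theta(\sigma):=\frac{|E_\sigma|}{\omega\sigma^N}=\theta(R)+o(\la),\qquad\text{and hence}\qquad|\theta(\sigma)-1|\le C\la ,
\end{equation}
uniformly for $s/2\le\sigma\le R$. We consider
\[
\FF(\sigma)=\frac{\sigma^q|E_\sigma|-NT(\sigma)}{\sigma^{N+q}}=\frac{qT(\sigma)-I(\sigma)}{\sigma^{N+q}} .
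\]
Its value for $v=U$ is the constant $\FF_0=q\omega/(N+q)$.

\emph{1. An upper bound at scale $R$.} Since $\int_{E_R}x\cdot Dv=-NT(R)$, \eqref{energy} gives $q\int_{E_R}\GG_1=\int_{E_R}r^q-NT(R)$. The integral of $R^q-r^q$ over a set is largest when the set is $B_R$. Therefore
\begin{equation}\label{upper}
\FF(R)=R^{-N-q}\Big(q\int_{E_R}\GG_1+\int_{E_R}(R^q-r^q)\Big)\le\FF_0+C\la^2 .
\end{equation}

\emph{2. A monotonicity formula.} Let $\psi$ be Lipschitz and zero on $(-\infty,t_R]$, and let $X=\psi(v)x$. Then
\[
a_i\,\pa_jv\,\pa_iX_j=H^p(Dv)\big(\diver X-(N-1)\psi(v)\big).
\]
Let $\hat\psi$ be the primitive of $\psi$ which vanishes on $(-\infty,t_R]$. The equation and an integration by parts give
\[
\int\psi(v)H^p(Dv)=N\int\hat\psi(v)=\int v\diver X .
\]
Integrating \eqref{inner}, we deduce
\begin{equation}\label{poho}
\int P\,\diver\big(\psi(v)x\big)=0 .
\end{equation}

Let $\rho=(1-qv)^{1/q}$ on the ring $S=E_R\setminus E_s$, and choose
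\[
\psi(v)=\int_s^R\chi_{E_\sigma}\,\sigma^{-N-q-1}\,d\sigma .
\]
Thus $(N+q)\psi(v)$ equals $\rho^{-N-q}-R^{-N-q}$ in $S$, and $s^{-N-q}-R^{-N-q}$ in $E_s$. Moreover
\[
\diver(\psi(v)x)=N\psi(v)+\chi_S\,\rho^{-N-2q}\,x\cdot Dv .
\]
From \eqref{distr} and \eqref{poho},
\begin{align*}
\FF(R)-\FF(s)&=\int P\,\big[-q\psi(v)-R^{-N-q}\chi_{E_R}+s^{-N-q}\chi_{E_s}\big]\\
&=\int P\,\big[N\psi(v)-\rho^{-N-q}\chi_S\big]=-\int_S\frac{P\,(\rho^q+x\cdot Dv)}{\rho^{N+2q}} .
\end{align*}
By the definition of $\GG_1$ and \eqref{radial}, $\rho^q+x\cdot Dv=\GG_1-P/p-w$. Hence
\begin{equation}\label{mono}
\FF(R)-\FF(s)=\int_S\rho^{-N-2q}\Big(\frac{P^2}p+Pw-P\GG_1\Big).
\end{equation}

\emph{3. The error terms.} By assumption, $\int_S|Pw|=o(\la^2)$. We claim that $\sup_SP_+\to0$.

In $G=B_{0.4}\setminus\overline{B_{s/4}}$ the function $\rho=(1-qv)^{1/q}$ is well defined for large $k$, and $\rho-r\to0$ uniformly. The function $f=-\rho$ satisfies $a=\rho\nabla V(Df)$. Thus
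\[
\rho\,\Delta_p^Hf=H^p(Df)-N,\qquad P=\rho^q\big(H^p(Df)-1\big).
\]
In particular, $|\Delta_p^Hf|\le C/s$ wherever $H(Df)\le2$. Also $f(x)-f(x')\le H_0(x-x')+o(1)$ in $G$. Given $\eta>0$, fix $\ell$ small in terms of $\eta$ and $s$. For large $k$, Lemma \ref{lem-grad} applies at every point of $S$ and gives $H(Df)\le1/(1-\eta)$. This proves the claim.

It follows that $\int_SP_+\GG_1=o(\la^2)$. From \eqref{upper} and \eqref{mono} we conclude that, for large $k$,
\begin{equation}\label{small-scale}
\FF(s)\le\FF_0+C\la^2 .
\end{equation}

\emph{4. A small level set is close to a Wulff shape.} Apply Lemma \ref{lem-talenti} in $E_s$. With $\theta=\theta(s)$, it gives
\[
\FF(s)\ge\omega\Big(\theta-\frac N{N+q}\theta^{1+q/N}\Big)+\frac c{s^{N+q}}\int_{s/2}^s|E_\sigma|\,\mathcal A(E_\sigma)^2\sigma^{q-1}\,d\sigma .
\]
As a function of $\theta$, the first term has value $\FF_0$ and zero derivative at $\theta=1$. By \eqref{theta} it is at least $\FF_0-C\la^2$. By \eqref{small-scale}, there is $\sigma\in(s/2,s)$ with $\mathcal A(E_\sigma)\le C\la$. Using \eqref{theta} again, we find $y$ such that
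\begin{equation}\label{asym}
|E_\sigma\triangle B_\sigma(y)|\le C\la s^N .
\end{equation}
Since $|w|\le\la$, we also have $|E_\sigma\triangle B_\sigma|\le C\la s^{N-q}$. Hence $|y|\le C\la s^{1-q}$. For large $k$ it follows that
\begin{equation}\label{inside}
|U_y-v|\le C\la\ \text{ in }B_\sigma(y),\qquad B_{\sigma/2}(y)\subset E_\sigma .
\end{equation}

\emph{5. Integration along rays.} For $\vartheta\in\pa B_1$ let
\[
\varrho(\vartheta)=\sup\{\varrho\le\sigma:\ y+\varrho\vartheta\in E_\sigma\}\ge\sigma/2 .
\]
By \eqref{asym}, $\int(\sigma-\varrho(\vartheta))\,d\vartheta\le C\la s$. At the point $y+\varrho(\vartheta)\vartheta$ we have $v\ge t_\sigma$, and so $U_y-v\le\sigma^{q-1}(\sigma-\varrho(\vartheta))$. Lemma \ref{lem-ray} with $\pi=|P|$ gives, for $\sigma\le\varrho\le0.2$,
\[
\varrho^{1-q}(U_y-v)(y+\varrho\vartheta)\le C(\sigma-\varrho(\vartheta))+Cs^{-q}\int_{\sigma/2}^{0.2}|P(y+\varrho'\vartheta)|\,d\varrho' .
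\]
We integrate this inequality, and use \eqref{inside} in $B_\sigma(y)$. The result is
\[
\int_{B_{0.2}(y)}(U_y-v)_+\le Cs\la+o(\la).
\]
Since $s$ is arbitrarily small and $C$ does not depend on it, a diagonal argument completes the proof.
\end{proof}

\subsection{The local estimate}
A small deficit does not prevent $\Om$ from having small holes, and Proposition \ref{prop-core} requires a solution in a full ball. In the next proof we fill the holes, at a cost which is linear in $\int|P|$.

\begin{prop}\label{prop-local}
There are $\ep_0,C>0$ with the following property. Let $H$ be smooth, let $u$ be the torsion function of a bounded open set, and assume that
\[
u(x_0)\ge t_{s_0},\qquad\ep:=\int_{\bb_L(x_0)}|P|\le\ep_0 .
\]
Then there is $y$ such that
\begin{equation}\label{position}
x_0\in B_{2s_0}(y),\qquad u<t_{s_0}\ \text{ in }B_{0.8}(y)\setminus B_{2s_0}(y),
\end{equation}
and $\|u-U_y\|_{L^1(B_{0.5}(y))}\le C\ep$.
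\end{prop}

\begin{proof}
Suppose not, and take counterexamples with $\ep_0=1/k$ and $C=k$. By Lemma \ref{lem-comp}, after passing to a subsequence and translating,
\begin{equation}\label{close}
\|u-U\|_{L^1(B_{0.95})}\to0,\qquad\sup_{B_{0.95}}(u-U)\le o(1),\qquad r(x_0)\le s_0+o(1).
\end{equation}
For large $k$, \eqref{position} then holds whenever $|y|\le c_0:=s_0/(4\Lambda)$. Let
\[
\la=\min_{|y|\le c_0}\|u-U_y\|_{L^1(B_{0.5}(y))} .
\]
Then $\la\to0$ and $\la>k\ep$, so that $\ep=o(\la)$. The minimum points tend to zero. After a further translation, which preserves \eqref{close}, we may assume that
\begin{equation}\label{minimal}
\la=\|u-U\|_{L^1(B_{0.5})}\le\|u-U_y\|_{L^1(B_{0.5}(y))}\quad\text{for }|y|\le c_0/2 .
\end{equation}

\emph{1. The holes are small.} By \eqref{HJ}, $|Du|\le C(1+|P|)$. For small $\varrho$ and a.e. $x\in B_{0.7}$, the potential estimate for Sobolev functions and \eqref{close} give
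\[
u(x)\ge\fint_{\bb_\varrho(x)}u-C\int_{\bb_\varrho(x)}\frac{|Du(z)|}{|x-z|^{N-1}}\,dz\ge t_{0.7}-C\varrho-o(1)-C\int_{\bb_\varrho(x)}\frac{|P(z)|}{|x-z|^{N-1}}\,dz .
\]
Fix $\varrho$ small. The last integral is then at least $c$ wherever $u\le t_{0.8}$. By Chebyshev's inequality and \eqref{HJ},
\begin{equation}\label{holes}
\int_{B_{0.7}\cap\{u\le t_{0.8}\}}\big(1+H^p(Du)\big)\le C\ep .
\end{equation}

\emph{2. Filling the holes.} By \eqref{close}, the set $D=B_{0.95}\cap\{u>t_{0.9}\}$ is compactly contained in $B_{0.95}$. Its torsion function is $\hat u=(u-t_{0.9})\chi_D$, with stress field $\hat a=a\chi_D$. Let $\hat v$ be the torsion function of $D'=D\cup B_{0.6}$, and let $b$ be its stress field. Put
\[
v=t_{0.9}+\hat v,\qquad f=\hat v-\hat u .
\]
By monotonicity with respect to the domain, $0\le f\le\hat v\le1/q$.

The linear functional $\mathcal M(\phi)=N\int_D\phi-\int\hat a\cdot D\phi$ is nonnegative on nonnegative functions, by \eqref{subsol}. It vanishes on $W^{1,p}_0(D)$. Let $\zeta$ be a cut-off function for $B_{0.65}$ in $B_{0.7}$, and let $\gamma=\min\{1,\hat u/(t_{0.8}-t_{0.9})\}$. Since $\zeta\gamma\in W^{1,p}_0(D)$, \eqref{holes} gives
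\[
\mathcal M(\zeta)=\mathcal M(\zeta(1-\gamma))\le C\ep .
\]
If $\phi\in W^{1,p}_0(D')$ and $0\le\phi\le h$, then $(\phi-h\zeta)_+\in W^{1,p}_0(D)$. Hence $\mathcal M(\phi)\le h\mathcal M(\zeta)$. As $|D'\setminus D|\le C\ep$, we obtain
\begin{equation}\label{measure}
\int(b-\hat a)\cdot D\phi=N\int_{D'\setminus D}\phi+\mathcal M(\phi)\le Ch\ep .
\end{equation}
By \eqref{energy}, convexity, and \eqref{measure} with $\phi=f$,
\[
\frac Np\int f=\int\big(V(D\hat v)-V(D\hat u)\big)\ge\int\hat a\cdot Df\ge N\int f-C\ep .
\]
Together with \eqref{holes}, this shows that
\begin{equation}\label{uv}
\int f+\|v-u\|_{L^1(B_{0.6})}\le C\ep .
\end{equation}

\emph{3. The hypotheses of Proposition \ref{prop-core}.} The function $v$ is a solution in $B_{0.6}$. For $w=v-U$, Lemma \ref{lem-sup} and \eqref{uv} give
\[
\sup_{B_{0.4}}|w|\le C\la,\qquad\int_{B_{0.4}}\GG\le C\la^2 .
\]
Let $S$ be the set of points of $B_{0.4}$ at which $f\ge\la$ or $u\le t_{0.9}$. Then $|S|\le C\ep/\la\to0$. By \eqref{radial},
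\[
\int_S|P[v]|\le C\la|S|^{1/2}+C\la^2=o(\la).
\]
By \eqref{young}, $(b-\hat a)\cdot Df\ge c\,(H^{p/2}(D\hat v)-H^{p/2}(D\hat u))^2$. Use \eqref{measure} with $\phi=\min\{f,\la\}$, and then the Cauchy--Schwarz inequality. We get
\[
\int_{B_{0.4}\setminus S}|H^p(Dv)-H^p(Du)|\le C\sqrt{\la\ep}=o(\la).
\]
In $B_{0.4}\setminus S$ we have $P[v]=P[u]+H^p(Dv)-H^p(Du)+qf$. Hence $\int_{B_{0.4}}|P[v]|=o(\la)$.

\emph{4. Conclusion.} Proposition \ref{prop-core}, with $C\la$ in place of $\la$, and \eqref{uv} give $y\to0$ such that $\int_{B_{0.2}(y)}(U_y-u)_+=o(\la)$. By \eqref{HJ} and Lemma \ref{lem-ray},
\begin{equation}\label{negpart}
\int_{B_{0.5}(y)}(U_y-u)_+=o(\la).
\end{equation}
Now use \eqref{measure} with $\phi=(U_y-t_{0.5})_+$. By Young's inequality,
\[
\int_{B_{0.5}(y)}H^p(DU_y)=N\int\phi\le\int\hat a\cdot D\phi+C\ep\le\int_{B_{0.5}(y)}\Big(\frac{H^p(Du)}q+\frac{H^p(DU_y)}p\Big)+C\ep .
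\]
Since $H^p(DU_y)=1-qU_y$, \eqref{HJ} implies $\int_{B_{0.5}(y)}(u-U_y)\le C\ep$. With \eqref{negpart}, this gives $\|u-U_y\|_{L^1(B_{0.5}(y))}=o(\la)$, which contradicts \eqref{minimal}.
\end{proof}

\section{Step 3 - Proof of the main theorems}\label{sec-step3}

\subsection{Proof of Theorem \ref{thm-P}}
Assume first that $H$ is smooth. Set $\ep=\int_\Om|P|$ and $t_*=t_{s_0}$.

\emph{Choice of the centers.} Call $x$ \emph{good} if $u(x)\ge t_*$ and $\int_{\bb_L(x)}|P|\le\ep_0$. By Fubini's theorem and Chebyshev's inequality, the remaining points of $\{u\ge t_*\}$ form a set $F$ with $|F|\le C\ep$. By \eqref{HJ}, $\int_Fu\le C\ep$.

We choose good points $x_1,x_2,\dots$ inductively, and let $y_j$ be given by Proposition \ref{prop-local} at $x_j$. At each step we require that $x_j\notin\bigcup_{i<j}B_{2s_0}(y_i)$. By \eqref{position}, $H_0(y_i-x_j)\ge0.8$ for $i<j$. If $B_{2s_0}(y_i)$ and $B_{2s_0}(y_j)$ had a common point, the triangle inequality would give
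\[
H_0(y_i-x_j)\le2s_0(2+\Lambda^2)\le0.6 .
\]
So these balls are disjoint. The process therefore stops after $m\ge0$ steps, and the balls $\bb_L(x_i)$ have bounded overlap. Consequently
\begin{equation}\label{cores}
\sum_i\|u-U_{y_i}\|_{L^1(B_{2s_0}(y_i))}\le C\ep,\qquad\{u\ge t_*\}\subset F\cup\bigcup_iB_{2s_0}(y_i).
\end{equation}

\emph{Counting.} We use \eqref{distr} for $v=u$ and $s_0\le s\le1$. By \eqref{cores},
\[
T(s_0)=\frac{m\,\omega\,s_0^{N+q}}{N+q}+O(\ep).
\]
Since $|I|\le\ep$, it follows that
\begin{equation}\label{count}
\int_\Om u=T(1)=\frac{m\omega}{N+q}+O(\ep),\qquad|\Om|=(N+q)T(1)-I(1)=m\omega+O(\ep).
\end{equation}

\emph{The part of $\Om$ outside the Wulff shapes.} Let
\[
Z=\max\{0,U_{y_1},\dots,U_{y_m}\},\qquad f=(u-Z)_+\in W^{1,p}_0(\Om).
\]
By \eqref{cores}, $\int_{\{u\ge t_*\}}f\le C\ep$. We have $H^p(DZ)=1-qZ$ a.e. in $\{Z>0\}$, and $DZ=0$ a.e. in $\{Z=0\}$. On $\{f>0\}$, Young's inequality gives $a\cdot Df\ge\frac1p(H^p(Du)-H^p(DZ))$. Therefore
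\[
p\,a\cdot Df\ge\chi_{\{Z=0\}}-|P|-qf\quad\text{a.e. in }\Om .
\]
Test the equation with $f\psi$, where $\psi=\exp(K\min\{u,t_*\})$ and $K=(N+q)s_0^{-q}$. This gives
\[
N\int f\psi=\int\psi\,a\cdot Df+K\int_{\{u<t_*\}}f\psi\,H^p(Du).
\]
In $\{0<u<t_*\}$ we have $f\le1$ and $H^p(Du)\ge s_0^q-|P|$. Since $Ks_0^q-N-q/p=1$, we obtain
\[
\frac1p\,|\Om\cap\{Z=0\}|+\int_{\{u<t_*\}}f\le C\ep+C\int_{\{u\ge t_*\}}f\le C\ep .
\]
Thus the positive parts of $\chi_\Om-\sum\chi_{B_1(y_i)}$ and of $u-\sum(U_{y_i})_+$ have integral at most $C\ep$. By \eqref{count}, both functions have integral $O(\ep)$. This proves the theorem for smooth gauges.

For a general gauge take smooth $H_k\to H$. By Lemma \ref{lem-approx}, $u_k\to u$ and $P[u_k]\to P[u]$ in $L^1(\Om)$. The numbers $m$ are bounded by \eqref{count}, and the centers stay at bounded distance from $\Om$. So the estimate passes to the limit along a subsequence. \qed

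\subsection{Proof of Theorem \ref{thm-L1}}
By \eqref{normal}, $\omega$ is comparable to $1$. If $\delta(\Om)>1/10$, then \eqref{main} holds with $m=0$. Otherwise it follows from Proposition \ref{prop-step1}(i) and Theorem \ref{thm-P}.

If $\delta(\Om)=0$, the same two results show that the $B_1(y_i)$ are disjoint and that $u=\sum(U_{y_i})_+$. Hence $\Om=\{u>0\}=\bigcup B_1(y_i)$. \qed

\subsection{Proof of Theorem \ref{thm-haus}}
Constants may now depend on $M$. By Proposition \ref{prop-step1}(ii), $P\le\delta$ in $\Om$. In particular $u$ is Lipschitz in $\rn$, and $|a|+|Du|\le C$.

Let $\tau'<\tau$, $\gamma=\min\{1,u/\tau'\}$, and let $\phi\ge0$ be Lipschitz. Test the equation with $\phi\gamma$. By \eqref{unif},
\begin{equation}\label{perim}
c\int\phi\,|D\gamma|\le\frac1{\tau'}\int_{\{0<u<\tau'\}}\phi\,H^p(Du)\le C\int_\Om(\phi+|D\phi|).
\end{equation}
With $\phi=1$ this shows that $\delta(\Om)\le C\delta$. By Proposition \ref{prop-step1}(i) and Theorem \ref{thm-P}, there are $y_1,\dots,y_m$ such that
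\begin{equation}\label{L1close}
\Big\|\chi_\Om-\sum\chi_{B_1(y_i)}\Big\|_{L^1}+\Big\|u-\sum(U_{y_i})_+\Big\|_{L^1}\le C\delta .
\end{equation}
In particular $\big||\Om|/\omega-m\big|\le C\delta$.

\emph{A first outer inclusion.} Letting $\tau'\to0$ in \eqref{perim}, we get $\int\phi\,d|D\chi_\Om|\le C\int_\Om(\phi+|D\phi|)$. For $z\in\Om$ let $\mu(\varrho)=|\Om\cap\bb_\varrho(z)|>0$. The last inequality and the isoperimetric inequality give $c\mu^{1-1/N}\le\mu+\mu'$ for a.e. $\varrho$. Hence $\mu(\varrho)\ge c\varrho^N$ for $\varrho\le c$. By \eqref{L1close}, it follows that $m\ge1$ and
\[
\Om\subset\bigcup_iB_{1+C\delta^{1/N}}(y_i).
\]

\emph{The inner inclusion.} For $i\ne j$ we have $|B_1(y_i)\cap B_1(y_j)|\le C\delta$. For small $\delta_0$, this forces $B_{0.5}(y_i)\cap B_1(y_j)=\emptyset$. So $\|u-U_{y_i}\|_{L^1(B_{0.5}(y_i))}\le C\delta$. Since $u$ is Lipschitz, it is positive in $B_{0.4}(y_i)$. Lemma \ref{lem-sup} then gives $|u-U_{y_i}|\le C\delta$ in $B_{0.3}(y_i)$. By Lemma \ref{lem-ray} with $\pi=\delta$, we have $u\ge U_{y_i}-C\delta$ in $B_1(y_i)$. Therefore $B_{1-C\delta}(y_i)\subset\Om$.

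\emph{The case $m=1$.} We may assume $y_1=0$. Fix $r_1<1$ close to $1$, depending only on $N$ and $p$. By the inner inclusion, \eqref{L1close} and Lemma \ref{lem-sup}, we have $u\le U+C\delta$ in $\overline{B_{r_1}}$.

Suppose that $\sup_\Om r>1+C_1\delta$, where $C_1$ is a large constant. For small $t\in(0,\tau)$, let $1+h$ be the maximum of $r$ on $\{u\ge t\}$, and let $\bar x$ be a point where it is attained. Then $u(\bar x)=t$ and $C_1\delta<h\le C\delta^{1/N}$. For $r\ge r_1$ define
\[
\Gamma(x)=\int_{\min\{r(x),1+h\}}^{1+h}\beta(\sigma)^{q-1}\,d\sigma,\qquad\beta(\sigma)=\sigma-2h\sigma^{-N}.
\]
If $1-r_1$ and $\delta_0$ are small, then
\[
0<\beta\le1-\frac h2\ \text{ on }[r_1,1+h],\qquad\Gamma\ge U+\frac h2\ \text{ on }\pa B_{r_1}.
\]
For $C_1$ large it follows that $u\le\Gamma$ on $\pa B_{r_1}$.

In $\{r_1<r<1+h\}$, the field $a_\Gamma=-\beta(r)x/r$ belongs to $\pa V(D\Gamma)$, and $-\diver a_\Gamma=N+2hr^{-N-1}$. Take $\phi=(u-t-\Gamma)_+\chi_{\{r>r_1\}}$ as a test function. The monotonicity of $\pa V$ gives
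\[
0\le\int(a-a_\Gamma)\cdot D\phi=-2h\int r^{-N-1}\phi .
\]
Hence $\phi=0$, and $u-\Gamma$ has a local maximum at $\bar x\in\Om$. On the other hand, almost everywhere near $\bar x$,
\[
H(Du)\ge(1-\delta)^{1/p},\qquad H(D\Gamma)\le(1-h/2)^{q-1} .
\]
For $C_1$ large, $a\cdot D(u-\Gamma)\ge H^{p-1}(Du)\big(H(Du)-H(D\Gamma)\big)$ is thus bounded below by a positive constant near $\bar x$. This contradicts Lemma \ref{lem-nomax}. \qed

\subsection{Proof of Corollary \ref{cor-L2}}
Constants now depend on the data listed in the statement. By \cite[Proposition B and Lemma 3.4]{CGPS}, $u$ is bounded in $C^{1,\alpha'}(\overline\Om)$ for some $\alpha'>0$, and $|Du|\ge c$ on $\pa\Om$. Hence $c\le|Du|\le C$ in a collar $\mathcal C$ of $\pa\Om$ of width $c$. Also $c\le R\le C$, so we may rescale to $R=1$. Let $d=\|H(Du)-1\|_{L^2(\pa\Om)}$. Then $\delta(\Om)+\|P\|_{L^2(\pa\Om)}\le Cd$, and we may assume that $d$ is small.

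Proposition \ref{prop-step1} and Theorem \ref{thm-P} apply, and we claim that $m=1$. Otherwise, by compactness, some connected $C^2$ domain would coincide a.e. with a union of $m\ne1$ disjoint, strictly convex Wulff shapes. This is impossible, since their closures meet in finitely many points. Taking $y_1=0$, we get $\|w\|_{L^1(\Om)}\le Cd$ for $w=u-U$.

Let $z=a+x$. On $\pa\Om$ we have
\[
\GG_1\,a\cdot\nu=\Big(\frac{1+P}p+\frac{r^q}q\Big)a\cdot\nu+(1+P)\,x\cdot\nu .
\]
By the divergence theorem,
\[
\int_{\pa\Om}a\cdot\nu=N|\Om|=-\int_{\pa\Om}x\cdot\nu,\qquad\int_{\pa\Om}\frac{r^q}q\,a\cdot\nu=\int_\Om\Big(\frac Nqr^q+a\cdot DU\Big).
\]
By \eqref{inner} with $X=x$, and by \eqref{energy},
\[
\int_{\pa\Om}P\,x\cdot\nu=-N\int_\Om P,\qquad q\int_\Om\GG_1=\int_\Om\big(r^q-H^p(Du)\big).
\]
These relations and \eqref{energy} combine to give
\[
\int_{\pa\Om}\GG_1\,a\cdot\nu=(N+q-1)\int_\Om\GG_1-\int_\Om\GG_2+\frac1p\int_{\pa\Om}P\,z\cdot\nu .
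\]
Moreover $\int_\Om\GG=-\int_{\pa\Om}w\,z\cdot\nu$, because $\diver z=0$.

By ellipticity, $\GG_1\ge c|z|^2$ on $\pa\Om$ and $\GG\ge c|Dw|^2$ in $\mathcal C$. The last two identities therefore imply
\[
\|z\|^2_{L^2(\pa\Om)}+\|Dw\|^2_{L^2(\mathcal C)}\le C\|w\|^2_{L^2(\pa\Om)}+Cd^2 .
\]
Now use the trace inequality $\|w\|^2_{L^2(\pa\Om)}\le\eta\|Dw\|^2_{L^2(\mathcal C)}+C_\eta\|w\|^2_{L^1(\Om)}$ with $\eta$ small. We obtain $\|z\|_{L^2(\pa\Om)}\le Cd$. The corollary follows, since $z=x+H^{p-1}(Du)\nabla H(\nu)$ on $\pa\Om$ and $H_0(\nabla H(\nu))=1$. \qed

\appendix

\section{An upper bound on the gradient}\label{app-grad}

\begin{lemma}\label{lem-grad}
Let $H$ be a smooth gauge and $c_1=\min\{\frac1{20},\frac{p-1}2\}$. Let $G$ be open, and let $f\in C^1(G)$ be of class $C^2$ where $Df\ne0$. Let $x_*\in G$, $0<\eta<\frac14$ and $\ell>0$. Assume that $K=\{x\in G:|f(x)-f(x_*)|\le\ell\}$ is compact, and that
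\begin{itemize}
\item[(a)] $|\Delta_p^Hf|\le c_1\eta/\ell$ at the points of $K$ where $1\le H(Df)\le2$;
\item[(b)] $f(x)-f(y)\le H_0(x-y)+c_1\eta^2\ell$ for $x,y\in K$.
\end{itemize}
Then $H(Df(x_*))\le1/(1-\eta)$.
\end{lemma}

\begin{proof}
We may assume $f(x_*)=0$. Set $\beta=\eta/\ell$ and
\[
\Phi(x,y)=(1-\eta)\big(f(x)-f(y)\big)-\beta f(x)f(y)-H_0(x-y).
\]
It suffices to prove that $\Phi\le0$ on $K\times K$. Indeed, taking $y=x_*$ and letting $x\to x_*$ then gives the assertion.

Suppose that $\Phi$ has a positive maximum at $(x,y)$. Let $\sigma=f(x)-f(y)$ and $\pi=f(x)+f(y)$. Then $-4f(x)f(y)=\sigma^2-\pi^2$ and $\beta\sigma^2/4\le\eta|\sigma|/2$. Hence $\sigma>0$, and in particular $x\ne y$. By (b),
\[
\frac{\eta\sigma}2+\frac{\beta\pi^2}4<c_1\eta^2\ell .
\]
It follows that $|f(x)|,|f(y)|\le\ell/2$, so the maximum is interior.

Let $\xi=\nabla H_0(x-y)$. Then $H(\xi)=1$, and the first-order conditions are
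\[
\alpha_1Df(x)=\xi=\alpha_2Df(y),\qquad\alpha_1=1-\eta-\beta f(y),\quad\alpha_2=1-\eta+\beta f(x).
\]
Note that $\alpha_1,\alpha_2\in[\frac58,1]$. With $n=\nabla H(\xi)=(x-y)/H_0(x-y)$, we can write
\[
\nabla^2V(\xi)=(p-1)\,n\otimes n+\sum_j\tau_j\otimes\tau_j,\qquad n\cdot\xi=1,\quad\tau_j\cdot\xi=0 .
\]
The function $H_0(x-y)$ is constant in the directions $(\tau_j,\tau_j)$, and it is affine in the direction $(n,-n)$. The second-order conditions in these directions are
\begin{align*}
\alpha_1D^2f(x)\tau_j\cdot\tau_j-\alpha_2D^2f(y)\tau_j\cdot\tau_j&\le0,\\
\alpha_1D^2f(x)n\cdot n-\alpha_2D^2f(y)n\cdot n+\frac{2\beta}{\alpha_1\alpha_2}&\le0 .
\end{align*}
Multiply the last inequality by $p-1$ and add the others. By the homogeneity of $\nabla^2V$ and by (a),
\[
2(p-1)\beta\le\alpha_2^{p-1}\Delta_p^Hf(y)-\alpha_1^{p-1}\Delta_p^Hf(x)\le2c_1\beta .
\]
This is a contradiction.
\end{proof}

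\section{Optimality}\label{app-sharp}

\emph{The linear rate.} Let $H$ be smooth and $p>1$. Let $K$ be an ellipsoid centered at the origin and not homothetic to $B_1$, and put $\Om_\eta=B_1+\eta K$. For some $A>0$, the body $K$ is a Minkowski summand of $AB_1$; see \cite[Section 3.2]{Sc}. Hence every point of $\pa\Om_\eta$ is touched from inside by a Wulff shape of radius $1$, and from outside by one of radius $1+A\eta$. By comparison,
\[
1\le H^{p-1}(Du)\le1+A\eta\quad\text{on }\pa\Om_\eta .
\]
So the deficits in Theorems \ref{thm-L1} and \ref{thm-haus} and in Corollary \ref{cor-L2} are $O(\eta)$.

Suppose that $|\Om_\eta\triangle B_s(y)|\le\eta$. Then $|y|+|s-1|=O(\eta)$. In terms of support functions and the outer normal $n$,
\[
|\Om_\eta\triangle B_s(y)|=\int_{\pa B_1}\big|\eta\,h_K(n)-(s-1)h_{B_1}(n)-y\cdot n\big|\,d\haus+O(\eta^2).
\]
This is at least a fixed multiple of $\eta$, since $h_K$ is not a combination of $h_{B_1}$ and linear functions. Thus the linear rate cannot be improved, even for smooth convex sets and with a free choice of the radius.

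\emph{The volume factor.} Let $H$ be the Euclidean norm and $p=2$. Put $\varrho=(N-1)/N$. Let $\Om_\ell$ be a smooth convex set obtained by closing the cylinder $\{|x'|<\varrho,\ |x_N|<\ell\}$ with two fixed caps. The function
\[
u_\infty=\frac N{2(N-1)}\big(\varrho^2-|x'|^2\big)
\]
satisfies $\Delta u_\infty=-N$, and $|Du_\infty|=1$ on the lateral boundary. The difference $u_\infty-u$ is harmonic, uniformly bounded, and zero on the lateral boundary. So its gradient decays exponentially away from the caps, and $\delta(\Om_\ell)$ stays bounded as $\ell\to\infty$.

Since $\varrho<1$, every unit ball has volume at least $c$ outside $\Om_\ell$. For any choice of $m$ balls, the left-hand side of \eqref{main} is therefore at least
\[
\max\{cm,\ |\Om_\ell|-m\omega\}\ge c'|\Om_\ell| .
\]
Hence the factor $1+|\Om|/\omega$ cannot be replaced by a sublinear function of the volume.

\end{document}
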